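\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\D}{\mathcal D}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
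\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Exceptional collections and rational connectedness]{On full exceptional collections on crepant categorical resolutions of varieties that are not rationally connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a projective fourfold with transversal $A_1$ singularities that maps onto a surface of general type and has a weakly crepant categorical resolution with a full exceptional collection. A smooth variety has such a resolution only if it has a full exceptional collection itself. Thus the conjecture that a full exceptional collection forces rational connectedness becomes false once ordinary double points are allowed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about what a full exceptional collection can say about the birational type of a variety. We work over $\C$. A sequence of objects $(E_1,\ldots,E_m)$ of a triangulated category is an \emph{exceptional collection} if $\RHom(E_i,E_i)=\C$ for all $i$ and $\RHom(E_i,E_j)=0$ for $i>j$. It is \emph{full} if it generates the category.

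Orlov conjectured that a smooth projective variety $X$ is rational if $\D^b(X)$ has a full exceptional collection. A conjecture of Lunts, stated by A.\,Elagin and V.\,Lunts in \cite[Conjecture 1.2]{EL}, goes further: such a collection should exist exactly when $X$ is Tate, that is, built from affine spaces by cutting and pasting. For surfaces, rationality was proved by M.\,Brown and I.\,Shipman \cite{BS} for strong collections of line bundles. X.\,Lin and S.\,Zhang \cite{LZ1,LZ2} proved it when at most one member of the collection is not a line bundle. In dimension at least four both conjectures were recently disproved by X.\,Lin, N.\,Zhang and S.\,Zhang \cite{LZZ}. Their examples are unirational, and they propose the following replacement.

\begin{conjecture}[{\cite[Conjecture 1.10]{LZZ}}]
\label{conj_RC}
A smooth projective variety with a full exceptional collection is rationally connected.
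\end{conjecture}

This would follow from Dubrovin's conjecture on quantum cohomology, taken without the Fano hypothesis. It is proved in \cite{LZZ} for threefolds of Picard number at most two and for cyclic strong collections.

Birational geometry works with mildly singular varieties, so one would like to know whether the conjecture extends to them. For a singular variety, the role of $\D^b(X)$ is played by a categorical resolution in the sense of A.\,Kuznetsov \cite{Ku}.

\begin{definition}
\label{def_res}
A \emph{categorical resolution} of a projective variety $X$ is a smooth and proper category $\cT$ with functors $\pi^*\colon\Perf(X)\to\cT$ and $\pi_*\colon\cT\to\D^b(X)$ and an adjunction
$$\RHom(\pi^*E,t)\cong\RHom(E,\pi_*t)\qquad (E\in\Perf(X),\ t\in\cT)$$
whose unit $E\to\pi_*\pi^*E$ is an isomorphism. It is \emph{weakly crepant} if there is also a functorial isomorphism
\begin{equation}
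\label{eq_crepant}
\RHom(t,\pi^*E)\cong\RHom(\pi_*t,E).
\end{equation}
\end{definition}

A smooth variety has a weakly crepant categorical resolution with a full exceptional collection if and only if it has a full exceptional collection (Proposition~\ref{prop_smooth}). So the hypothesis of Conjecture~\ref{conj_RC} can be stated for Gorenstein varieties without changing its meaning for smooth ones. We show that the conclusion then fails, even for the simplest singularities.

\begin{theorem}[see Corollary~\ref{cor_main}]
\label{th_intro}
There is a projective fourfold $X$, with only transversal $A_1$ singularities along a smooth surface, such that
\begin{enumerate}
\item $X$ has a weakly crepant categorical resolution with a full exceptional collection;
\item $X$ maps onto a smooth surface of general type, and so is not rationally connected.
\end{enumerate}
In dimension five there is such a variety with terminal Gorenstein singularities.
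\end{theorem}

The theorem comes from an exact criterion. We say that a smooth projective variety $Y$ has \emph{decomposable diagonal} if $[\O_\Delta]$ lies in the image of
$$K_0(Y)\otimes K_0(Y)\longrightarrow K_0(Y\times Y).$$
Let $\Sigma$ be the blow-up of $\P^2$ in a non-reduced subscheme of length two, or the blow-up of $\P^3$ in a pair of intersecting lines. In both cases $\Sigma$ has one ordinary double point.

\begin{theorem}[see Theorem~\ref{th_main}]
The variety $Y\times\Sigma$ has a weakly crepant categorical resolution with a full exceptional collection if and only if $Y$ has decomposable diagonal.
\end{theorem}

Hence on these varieties a full exceptional collection imposes a condition on $K$-theory and nothing else. The Barlow surface satisfies this condition. We also obtain an example of dimension three with a single rational singular point, where crepancy holds away from that point (Theorem~\ref{th_cone}).

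The closest earlier result is a theorem of A.\,Efimov \cite{Ef}: if $Y$ has decomposable diagonal, then $\D^b(Y)$ embeds into a category with a full exceptional collection. Such an embedding is a categorical resolution of $Y$. It is never weakly crepant unless $Y$ has a full exceptional collection already. Our idea is to apply this theorem separately to each component of a semiorthogonal decomposition, and to attach all the complementary categories along objects that are invisible on the singular variety. We use the gluing of A.\,Kuznetsov and V.\,Lunts \cite{KL} and D.\,Orlov \cite{Or2}.

We do not settle Conjecture~\ref{conj_RC} for smooth varieties. Also, our resolutions are not minimal. They contain the derived category of an ordinary resolution as a semiorthogonal component, and we do not claim that this component has a full exceptional collection.

\section{Preliminaries}

\subsection{Generalities on categories}
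\label{section_cat}

A \emph{category} means a small idempotent complete $\C$-linear stable $\infty$-category, or equivalently a DG category up to Morita equivalence. Functors are exact and $\C$-linear, and functors between derived categories are derived. A category is \emph{proper} if all complexes $\RHom$ have finite-dimensional total cohomology. We call a category \emph{exceptional} if it is proper and has a full exceptional collection. The notation $\langle\cA,\cB\rangle$ stands for a semiorthogonal decomposition with $\RHom(\cB,\cA)=0$.

We use the following standard facts, see \cite{BK,Or2,To}.
\begin{enumerate}
\item Exceptional categories, derived categories of smooth projective varieties, and semiorthogonal components of either are smooth and proper.
\item A smooth and proper full subcategory of a proper category is admissible: its inclusion has both adjoints.
\item If $\cT=\langle\cA,\cB,\cC\rangle$ and $\cA$ is admissible, then left mutation gives a decomposition $\cT=\langle\cB',\cA,\cC\rangle$ with $\cB'\cong\cB$.
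\item For smooth projective $Y$ and $Y'$, the category of functors $\D^b(Y)\to\D^b(Y')$ is $\D^b(Y\times Y')$. The identity functor corresponds to $\O_\Delta$.
\end{enumerate}

\subsection{Gluing}

Let $\cA,\cB$ be categories and let $N$ be a bimodule. Thus $N(a,b)$ is a complex, contravariant in $a\in\cA$ and covariant in $b\in\cB$. The \emph{gluing} $\cA\times_N\cB$ is the category of triples $(a,b,u)$, where $u$ is a cocycle of degree zero in $N(a,b)$; see \cite[Section 4]{KL}. Its morphisms are given by
\begin{multline}
\label{eq_glue}
\RHom\bigl((a,b,u),(a',b',u')\bigr)=\\
=\fib\bigl(\RHom(a,a')\oplus\RHom(b,b')\longrightarrow N(a,b')\bigr),
\end{multline}
where $\fib=\Cone[-1]$ and the arrow is $(g,h)\mapsto u'g-hu$.

The triples $(a,0,0)$ and $(0,b,0)$ give a decomposition $\cA\times_N\cB=\langle\cA,\cB\rangle$. In particular, the gluing is exceptional if $\cA$ and $\cB$ are exceptional and the values of $N$ have finite-dimensional cohomology. Full subcategories $\cA'\subset\cA$ and $\cB'\subset\cB$ generate their gluing along the restriction of $N$. Functors $F\colon\cC\to\cA$ and $G\colon\cC\to\cB$, together with a morphism of bimodules $\RHom_{\cC}(-,-)\to N(F-,G-)$, define a functor $\cC\to\cA\times_N\cB$.

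If $N(a,b)=\RHom(\mu a,b)$ for a functor $\mu\colon\cA\to\cB$, we write $\cA\times_\mu\cB$. Every category $\langle\cA,\cB\rangle$ with admissible $\cB$ has this form. Up to a shift, $\mu$ is the restriction to $\cA$ of the left adjoint to the inclusion of $\cB$.

\subsection{Categorical resolutions}

First we check that the extension to singular varieties changes nothing in the smooth case.

\begin{proposition}
\label{prop_smooth}
A smooth projective variety $X$ has an exceptional weakly crepant categorical resolution if and only if $\D^b(X)$ is exceptional.
\end{proposition}
\begin{proof}
If $\D^b(X)$ is exceptional, take $\cT=\D^b(X)$. Conversely, let $\cT$ be such a resolution. The functor $\pi^*\colon\D^b(X)\to\cT$ is fully faithful, and $\pi_*$ is its adjoint on both sides. Both orthogonals to its image are therefore equal to $\ker\pi_*$, so $\cT\cong\D^b(X)\times\ker\pi_*$. An exceptional object is indecomposable, hence lies in one of the factors. The members of a full exceptional collection that lie in the first factor generate it.
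\end{proof}

The next lemma produces new resolutions from a geometric one.

\begin{lemma}
\label{lemma_res}
Let $X$ be a projective variety with rational singularities and let $f\colon\widetilde X\to X$ be a projective resolution. Let $\mu\colon\cC\to\D^b(\widetilde X)$ be a functor such that $\cT=\cC\times_\mu\D^b(\widetilde X)$ is smooth and proper. Put
$$\pi^*E=(0,f^*E,0),\qquad \pi_*(c,F,u)=f_*F.$$
\begin{enumerate}
\item These functors make $\cT$ a categorical resolution of $X$.
\item If $X$ is Gorenstein, $f$ is crepant and $f_*\circ\mu=0$, then this resolution is weakly crepant.
\item Suppose that $f$ is an isomorphism over an open set $U$ and that all objects $\mu c$ vanish on $f^{-1}(U)$. Then \eqref{eq_crepant} holds for every $E$ whose support is contained in $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t=(c,F,u)$. By \eqref{eq_glue},
$$\RHom(\pi^*E,t)=\RHom(f^*E,F)=\RHom(E,f_*F).$$
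The unit is $E\to f_*f^*E$, which is an isomorphism because the singularities are rational. This proves (1). Again by \eqref{eq_glue},
\begin{equation}
\label{eq_other}
\RHom(t,\pi^*E)=\fib\bigl(\RHom(F,f^*E)\to\RHom(\mu c,f^*E)\bigr).
\end{equation}
In both (2) and (3) we have $f^*E\cong f^!E$. By Grothendieck duality, the first term on the right is $\RHom(f_*F,E)$. The second term is $\RHom(f_*\mu c,E)$. It vanishes in case (2) by assumption, and in case (3) because the supports are disjoint.
\end{proof}

\subsection{Varieties with decomposable diagonal}

The implication $(1)\Rightarrow(3)$ below is the theorem of Efimov \cite{Ef} mentioned in the introduction. We include a direct proof.

\begin{proposition}
\label{prop_Efimov}
Let $Y$ be a smooth projective variety and $\cA=\D^b(Y)$. The following conditions are equivalent:
\begin{enumerate}
\item $Y$ has decomposable diagonal;
\item the identity functor of $\cA$ factors through an exceptional category;
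\item there is a fully faithful functor from $\cA$ to an exceptional category.
\end{enumerate}
\end{proposition}
\begin{proof}
$(1)\Rightarrow(2)$. Let $\mathcal K\subset\D^b(Y\times Y)$ consist of the endofunctors of $\cA$ that factor through an exceptional category. It is closed under shifts. It contains all external products $F\boxtimes G$, since these factor through $\Perf(\C)$.

It is also closed under cones. Indeed, consider functors $\iota_k\colon\cA\to\cE_k$ and $q_k\colon\cE_k\to\cA$ with $\cE_1,\cE_2$ exceptional, and a morphism $\varphi\colon q_1\iota_1\to q_2\iota_2$. Glue $\cE_1$ and $\cE_2$ along the bimodule $\RHom_{\cA}(q_1-,q_2-)$. The result is exceptional, and $\Cone(\varphi)$ is the composition of
$$a\mapsto(\iota_1a,\iota_2a,\varphi_a)\qquad\text{and}\qquad(t_1,t_2,u)\mapsto\Cone(u).$$

Let $\mathcal K_0\subset\mathcal K$ be the strictly full triangulated subcategory generated by external products. Every object of $\D^b(Y\times Y)$ is a direct summand of an object of $\mathcal K_0$, see \cite[Section 3.4]{BV}. By Thomason's theorem \cite[Theorem 2.1]{Th}, a subcategory with this property contains every object whose class lies in the image of its Grothendieck group. Hence (1) gives $\O_\Delta\in\mathcal K_0\subset\mathcal K$.

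$(2)\Rightarrow(3)$. Let $\iota\colon\cA\to\cE$ and $q\colon\cE\to\cA$ be functors with $\cE$ exceptional, and fix an isomorphism $q\iota\cong\id$. Define bimodules on $\cE$ by
\begin{gather*}
N_1(t,t')=\RHom(t,\iota qt'),\qquad N_2(t,t')=\RHom(\iota qt,t'),\\
N_0(t,t')=\RHom(qt,qt').
\end{gather*}
Applying $q$ gives morphisms $N_1\to N_0\leftarrow N_2$. Let $N$ be their homotopy fibre product. The gluing $\cE\times_N\cE$ is exceptional.

After restriction along $\iota$, both $N_1$ and $N_2$ become $\RHom(\iota-,\iota-)$, and $N_0$ becomes $\RHom_{\cA}$. The functor $\iota$ gives a section of each of the two restricted morphisms to $N_0$. These sections define a morphism $u\colon\RHom_{\cA}\to N(\iota-,\iota-)$, and hence a functor
$$\Psi\colon\cA\to\cE\times_N\cE,\qquad \Psi a=(\iota a,\iota a,u(\id_a)).$$

We claim that $\Psi$ is fully faithful. Fix $a,a'\in\cA$ and put $H=\Ext^*(\iota a,\iota a')$. The operator $e=\iota q$ on $H$ is idempotent, and $\iota$ identifies $\Ext^*(a,a')$ with $eH$. The map $q\colon H\to\Ext^*(a,a')$ is surjective, so the cohomology of $N(\iota a,\iota a')$ is
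$$W=\{(x,y)\in H\oplus H\mid ex=ey\}.$$
On cohomology, the arrow in \eqref{eq_glue} is
$$H\oplus H\to W,\qquad (g,h)\mapsto(g-eh,\ eg-h).$$
Write $g=g_0+g_1$ and $h=h_0+h_1$ according to $H=eH\oplus\ker e$. Then the image of $(g,h)$ is $(g_0-h_0+g_1,\ g_0-h_0-h_1)$. So the arrow is surjective, and its kernel is the diagonal copy of $eH$. This kernel is $\Ext^*(\Psi a,\Psi a')$, and $\Psi$ maps $\Ext^*(a,a')$ isomorphically onto it.

$(3)\Rightarrow(2)$ holds because the image of $\cA$ is admissible.

$(2)\Rightarrow(1)$. Let $(E_1,\ldots,E_m)$ be a full exceptional collection in $\cE$. The identity of $\cE$ is an iterated extension of functors $t\mapsto V_j(t)\otimes E_j$, where $V_j\colon\cE\to\Perf(\C)$. Hence $\id_{\cA}=q\iota$ is an iterated extension of the functors $a\mapsto V_j(\iota a)\otimes qE_j$. Their kernels are external products.
\end{proof}

The Barlow surface \cite{Ba1} is a simply connected smooth projective surface of general type with $p_g=q=0$. It satisfies $\CH_0=\Z$ by \cite{Ba2}. The next lemma is well known, compare \cite{GO}.

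\begin{lemma}
\label{lemma_Barlow}
The Barlow surface $S$ has decomposable diagonal.
\end{lemma}
\begin{proof}
A smooth projective complex surface with $\CH_0=\Z$ and torsion-free integral cohomology has an integral Chow decomposition of the diagonal; see \cite{ACP} or \cite[Corollary 2.2]{Vo}. This applies to $S$, because $S$ is simply connected. Thus
$$[\Delta]=[S\times x]+\Gamma\quad\text{in }\CH^2(S\times S),$$
where $x\in S$ and $\Gamma$ is supported on $D\times S$ for a curve $D\subset S$.

Let $\widetilde D$ be the normalization of $D$. Each component of $\Gamma$ either dominates a component of $D$ or has the form $d\times S$. So $\Gamma$ is the direct image of a divisor on $\widetilde D\times S$. Since $q(S)=0$, we have $\Pic(C\times S)=\Pic(C)\oplus\Pic(S)$ for each component $C$ of $\widetilde D$. It follows that $[\Delta]=\sum_i\xi_i\times\eta_i$ for some cycles $\xi_i,\eta_i$ on $S$. Now any class $\gamma\in\CH^*(S\times S)$, viewed as a correspondence, is a sum of external products:
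$$\gamma=\gamma\circ[\Delta]=\sum_i\xi_i\times\gamma_*\eta_i.$$

Filter $K_0(S\times S)$ by codimension of support. The Chow groups surject onto the graded pieces, and a product of subvarieties $V\times V'$ goes to the class of $\O_V\boxtimes\O_{V'}$. By descending induction on codimension, external products generate $K_0(S\times S)$.
\end{proof}

\subsection{Two varieties with one ordinary double point}
\label{section_nodal}

Let $n=2$ or $3$. For $n=3$, let $Z\subset\P^3$ be a union of two intersecting lines. Near their common point its ideal is $(z,xy)$. For $n=2$, let $Z\subset\P^2$ be the subscheme of length two with ideal $(z,x^2)$; in this case we put $y=x$ in the formulas below.

Let $\Sigma_n$ be the blow-up of $\P^n$ in $Z$, and let $E$ be its exceptional Cartier divisor. The only singular point of $\Sigma_n$ is the origin of the chart $xy=zw$. It is an $A_1$ point for $n=2$ and a threefold node for $n=3$. In both cases it is Gorenstein and rational. As $Z$ is a local complete intersection of codimension two, $K_{\Sigma_n}=-(n+1)H+E$, where $H$ is the pull-back of a hyperplane.

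We resolve $\Sigma_n$ by two smooth blow-ups of $\P^n$. First blow up the linear subspace $Z_1=\{x=z=0\}$. In the chart $z=xv$, the ideal of $Z$ becomes $x\cdot(v,y)$. So it is the product of the ideal of the exceptional divisor and the ideal of a subvariety $Z_2\cong\P^{n-2}$. Let $\Phi$ be the blow-up of $Z_2$. Denote by $E_1$ and $E_2$ the total transforms on $\Phi$ of the two exceptional divisors. The ideal of $Z$ pulls back to $\O_\Phi(-E_1-E_2)$, which gives a birational morphism
$$g\colon\Phi\to\Sigma_n,\qquad g^*E=E_1+E_2.$$
It is crepant, since $K_\Phi=-(n+1)H+E_1+E_2$.

Let $R\cong\P^1$ be the strict transform on $\Phi$ of the fibre of the first blow-up over the origin. It meets $E_2$ transversally at one point, and
\begin{equation}
\label{eq_degrees}
H\cdot R=0,\qquad E_1\cdot R=-1,\qquad E_2\cdot R=1,\qquad K_\Phi\cdot R=0.
\end{equation}
The divisor $-E$ is ample over $\P^n$ and $g^*E\cdot R=0$. Hence $g$ contracts $R$ to a point, and
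\begin{equation}
\label{eq_kernel}
g_*\O_R(-1)=0.
\end{equation}

Although $\O_R(-1)$ is killed by $g_*$, it pairs nontrivially with every member of a suitable collection.

\begin{lemma}
\label{lemma_one}
There is a full exceptional collection $(F_1,\ldots,F_m)$ on $\Phi$ such that $\Ext^*(\O_R(-1),F_j)$ is one-dimensional for every $j$.
\end{lemma}
\begin{proof}
Apply Orlov's blow-up formula \cite{Or1} twice, starting from Beilinson's collections on $\P^n$, $Z_1$ and $Z_2$. Twist the resulting full exceptional collection by $\O(E_2)$. Its members are of three kinds:
\begin{enumerate}
\item line bundles on the divisor $E_2$;
\item sheaves $\O_{E_1}(kH+E_1+E_2)$ for $0\le k\le n-2$;
\item line bundles $\O(kH+E_2)$ for $0\le k\le n$.
\end{enumerate}
Since $K_\Phi\cdot R=0$, Serre duality shows that $\Ext^*(\O_R(-1),F)$ is dual, up to a shift, to the cohomology of $F^\vee|_R\otimes\O_R(-1)$. Here the dual and the restriction are derived.

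In case (1) this complex is a shifted skyscraper sheaf of length one. In case (3) it is $\O_R(-2)$. In case (2), $F$ is the cone of $\O(kH+E_2)\to\O(kH+E_1+E_2)$. By \eqref{eq_degrees} the two terms contribute $\O_R(-2)$ and $\O_R(-1)$, and the latter is acyclic. In each case the cohomology is one-dimensional.
\end{proof}

\section{Main results}

We keep the notation of Section~\ref{section_nodal}.

\begin{theorem}
\label{th_main}
Let $Y$ be a smooth projective variety and let $n=2$ or $3$. Then $Y\times\Sigma_n$ has a weakly crepant categorical resolution with a full exceptional collection if and only if $Y$ has decomposable diagonal.
\end{theorem}

\begin{corollary}
\label{cor_main}
For every $d\ge4$ there is a projective variety of dimension $d$, with only transversal $A_1$ singularities, which maps onto a smooth surface of general type and has a weakly crepant categorical resolution with a full exceptional collection. For every $d\ge5$ there is also such a variety whose singularities are instead transversal threefold nodes, and hence terminal and Gorenstein. None of these varieties is rationally connected.
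\end{corollary}

The main step is the following proposition. It completes a derived category to an exceptional one, and gives control over the objects along which the new part is attached.

\begin{proposition}
\label{prop_key}
Let $Y$ have decomposable diagonal and put $\cA=\D^b(Y)$. Let $\widetilde X$ be a smooth projective variety with a semiorthogonal decomposition
$$\D^b(\widetilde X)=\langle\alpha_1(\cA),\ldots,\alpha_m(\cA)\rangle,$$
where the functors $\alpha_j$ are fully faithful. Suppose that there are functors $\beta_j\colon\cA\to\D^b(\widetilde X)$ and isomorphisms of $\cA$-bimodules
\begin{equation}
\label{eq_beta}
\RHom(\beta_ja,\alpha_ja')\cong\RHom(a,a'),\qquad 1\le j\le m.
\end{equation}
Then there is a functor $\mu\colon\cC\to\D^b(\widetilde X)$ such that $\cC\times_\mu\D^b(\widetilde X)$ is exceptional and every object $\mu c$ has the form $\bigoplus_j\beta_j(a_j)$.
\end{proposition}

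Nothing is assumed about $\RHom(\beta_ia,\alpha_ja')$ for $i\ne j$. This is what allows all the $\beta_j$ to take values in the kernel of one direct image functor.

\begin{proof}
By Proposition~\ref{prop_Efimov}, $\cA$ is a full subcategory of an exceptional category $\cE$. It is admissible, so
$$\cE=\langle\cC_0,\cA\rangle\cong\cC_0\times_{\mu_0}\cA$$
for a smooth and proper category $\cC_0$ and a functor $\mu_0\colon\cC_0\to\cA$. Let $\cC$ be the product of $m$ copies $\cC_1,\ldots,\cC_m$ of $\cC_0$, and define
$$\mu(c_1,\ldots,c_m)=\bigoplus_{j=1}^m\beta_j(\mu_0c_j),\qquad \cT=\cC\times_\mu\D^b(\widetilde X).$$
The category $\cT$ is proper by \eqref{eq_glue}. Write $\cA_j=\alpha_j(\cA)$. The $\cC_j$ are mutually orthogonal, so we may list them in reverse order:
$$\cT=\langle\cC_m,\ldots,\cC_1,\cA_1,\ldots,\cA_m\rangle.$$
Consider the full subcategories
$$\cB_j=\langle\cC_j,\cA_j\rangle,\qquad \cT_j=\langle\cC_m,\ldots,\cC_j,\cA_j,\ldots,\cA_m\rangle.$$
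Thus $\cT_1=\cT$ and $\cT_{m+1}=0$.

The category $\cB_j$ is the gluing of $\cC_0$ and $\cA$ along the bimodule
$$(c,a)\mapsto\RHom(\beta_j\mu_0c,\alpha_ja)\cong\RHom(\mu_0c,a),$$
where we used \eqref{eq_beta}. Therefore $\cB_j\cong\cE$, and $\cB_j$ is exceptional.

By construction, $\cT_j$ has a decomposition with three components
$$\cT_j=\bigl\langle\langle\cC_m,\ldots,\cC_{j+1}\rangle,\ \cB_j,\ \langle\cA_{j+1},\ldots,\cA_m\rangle\bigr\rangle.$$
The first component is smooth and proper, hence admissible. Mutate $\cB_j$ to the left through it. The other two components are unchanged, and together they generate $\cT_{j+1}$. We obtain
$$\cT_j=\langle\cB_j',\cT_{j+1}\rangle,\qquad \cB'_j\cong\cB_j\cong\cE.$$
Consequently $\cT=\langle\cB_1',\ldots,\cB_m'\rangle$. Full exceptional collections in these components, taken in order, form a full exceptional collection in $\cT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
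Put $X=Y\times\Sigma_n$ and $\widetilde X=Y\times\Phi$. The variety $X$ is Gorenstein with rational singularities, and $f=\id\times g\colon\widetilde X\to X$ is a crepant resolution.

Suppose that $Y$ has decomposable diagonal. Take the collection $(F_1,\ldots,F_m)$ of Lemma~\ref{lemma_one}. For each $j$ choose a shift $s_j$ of $\O_R(-1)$ with $\RHom(s_j,F_j)=\C$. Define
$$\alpha_j(a)=a\boxtimes F_j,\qquad \beta_j(a)=a\boxtimes s_j.$$
The functors $\alpha_j$ give a semiorthogonal decomposition of $\D^b(\widetilde X)$, and \eqref{eq_beta} is the K\"unneth formula. Proposition~\ref{prop_key} yields an exceptional category $\cT=\cC\times_\mu\D^b(\widetilde X)$. By \eqref{eq_kernel},
$$f_*\beta_j(a)=a\boxtimes g_*s_j=0.$$
Hence $f_*\circ\mu=0$. By Lemma~\ref{lemma_res}(2), $\cT$ is a weakly crepant categorical resolution of $X$.

Conversely, let $\cT$ be any exceptional categorical resolution of $X$, and let $p\colon X\to Y$ be the projection. We have $R\Gamma(\O_{\Sigma_n})=R\Gamma(\O_\Phi)=\C$. So the composition
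$$\D^b(Y)\xrightarrow{\ \pi^*p^*\ }\cT\xrightarrow{\ p_*\pi_*\ }\D^b(Y)$$
is isomorphic to the identity. By Proposition~\ref{prop_Efimov}, $Y$ has decomposable diagonal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
Let $S$ be the Barlow surface. It has decomposable diagonal by Lemma~\ref{lemma_Barlow}. Projective spaces have the same property, and it is preserved by products. Apply Theorem~\ref{th_main} to $Y=S\times\P^{d-n-2}$, with $n=2$ for the first assertion and $n=3$ for the second. The variety $Y\times\Sigma_n$ has the stated singularities and projects onto $S$. It is not rationally connected, because $S$ is not.
\end{proof}

\begin{remark}
One can also take $Y=S^r$. The base of the maximal rationally connected fibration is then a variety of general type of arbitrarily large dimension, while the fibre is still a surface or a threefold.
\end{remark}

\begin{remark}
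Crepancy means that the Serre functor $\mathsf S_{\cT}$ agrees with the geometric one on $\Perf(X)$. Indeed, for $d=\dim X$, Serre duality on $X$ and the two adjunctions give
$$\RHom(\pi^*E,t)^*\cong\RHom(\pi_*t,E\otimes\omega_X[d])\cong\RHom(t,\pi^*(E\otimes\omega_X)[d]).$$
So $\mathsf S_{\cT}\pi^*E\cong\pi^*(E\otimes\omega_X)[d]$. In particular, for every smooth point $x\in X$ the object $\pi^*\O_x$ has the $\Ext$-algebra of a point, and $\mathsf S_{\cT}$ acts on it by the shift $[d]$. A proof of Conjecture~\ref{conj_RC} must therefore use more than an exceptional category together with these properties of general points.
\end{remark}

Finally, Proposition~\ref{prop_key} gives an example in dimension three, at the price of crepancy at one point.

\begin{theorem}
\label{th_cone}
There is a normal projective threefold $X$, birational to the product of the Barlow surface and $\P^1$, with the following properties. It has exactly one singular point $v$, and this singularity is rational. It has a categorical resolution with a full exceptional collection such that \eqref{eq_crepant} holds for every perfect complex $E$ whose support does not contain $v$.
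\end{theorem}
\begin{proof}
Let $S$ be the Barlow surface. Since $p_g=q=0$, a sufficiently ample line bundle $L$ on $S$ satisfies $H^i(S,L^k)=0$ for all $i>0$ and $k\ge0$. Let $X$ be the normal projective cone over $(S,L)$, with vertex $v$. It is resolved by the $\P^1$-bundle $p\colon\widetilde X=\P_S(\O\oplus L)\to S$. The morphism $f\colon\widetilde X\to X$ contracts a section $\sigma\colon S\to\widetilde X$ with normal bundle $L^{-1}$, and is an isomorphism elsewhere. For $i>0$ the stalk of $R^if_*\O_{\widetilde X}$ at $v$ is $\bigoplus_{k\ge0}H^i(S,L^k)=0$, so the singularity is rational.

By the projective bundle formula \cite{Or1}, the functors $\alpha_j(a)=p^*a\otimes\O(j)$ for $j=1,2$ give a semiorthogonal decomposition of $\D^b(\widetilde X)$. Since $\sigma(S)$ is a smooth divisor, we have $\sigma^!\alpha_j(a)\cong a\otimes M_j[-1]$ for a line bundle $M_j$ on $S$. Hence the functors
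$$\beta_j(a)=\s(a\otimes M_j)[-1]$$
satisfy \eqref{eq_beta}. By Lemma~\ref{lemma_Barlow} and Proposition~\ref{prop_key}, there is an exceptional category $\cC\times_\mu\D^b(\widetilde X)$ such that all objects $\mu c$ are supported on $\sigma(S)=f^{-1}(v)$. It remains to apply parts (1) and (3) of Lemma~\ref{lemma_res} with $U=X\setminus\{v\}$.
\end{proof}

\end{document}
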